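\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Racah coefficients from one integral]{$\SO_0(1,d+1)$ Racah
coefficients: \\ A derivation from one integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krasnov and Louko expressed the Racah coefficient for type I
representations of $\SO_0(1,d+1)$ as a fourfold Barnes-Mellin integral.
We give a short, self-contained proof of their formula. The seven
integrations in the definition, four over hyperbolic space and three over
its boundary, are instances of one star integral, which a single
measure-preserving substitution reduces to Euler integrals. Convergence
follows from positivity, and the gauge fixing is justified by a
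reflection. The proof also gives the constant relating the bulk and
boundary gauge fixings, and corrects two misprints in the prefactor.
\end{abstract}

\maketitle

\section{Introduction and the Main Result}
\label{sec:intr}

Contracting four Clebsch-Gordan coefficients of a group in the pattern of
a tetrahedron produces a Racah-Wigner (RW) coefficient, or $6j$-symbol.
The RW coefficients of the Lorentz group $\SO_0(1,d+1)$ occur in spin foam
models \cite{BC} and as crossing kernels in conformal field theory
\cite{LPRS}. Hypergeometric formulas are available for $d=1,2,4$; see
\cite{DS,LPRS,VW}. For general $d$ and representations of type I, Krasnov
and Louko \cite{KL} obtained a fourfold Barnes-Mellin integral. Our purpose
is to give a simpler proof of their formula.

The type I representations are those that make up $L^2(H_{d+1})$, where
$H_{d+1}$ is hyperbolic space. Such a representation and its dual carry
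the conformal dimensions
\begin{equation}\label{type-1}
\Delta=d/2+i\rho,\qquad \bD=d-\Delta,\qquad \rho\in\RR .
\end{equation}
To six such labels $\Delta_1,\dots,\Delta_6$ one attaches a gauge-fixed
tetrahedral integral $(6\Delta)$, whose definition we recall in
\eqref{def}. For $d>1$ it is the RW coefficient in the normalization of
\cite{KL}. The integral makes sense for $d=1$ as well, and we allow any
$d\ge1$.

The main result is the following. \emph{The integral $(6\Delta)$ converges
absolutely, is independent of the points used to fix the gauge, and equals}
\begin{multline}\label{result}
(6\Delta)=\pi^{d/2}\,\cK\,\cK'
\int\frac{ds\,d\lambda}{(2\pi i)^2}\int\frac{ds'\,d\lambda'}{(2\pi i)^2}\,
M(s,\lambda)\,M'(s',\lambda')\\
\times\frac{\Upsilon_d(\lambda-s'-\lambda'-A)\,
\Upsilon_d(\lambda'-s-\lambda+A)}{\Upsilon_d(-s-s')} .
\end{multline}
\emph{Each variable runs upwards along the line with real part $r$, for any
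$-d/8<r<0$, and the fourfold integral converges absolutely.} The notation is
\begin{gather*}
\Upsilon_d(x)=\frac{\Gamma(x)}{\Gamma(d/2-x)},\qquad
A=\frac{\Delta_1-\Delta_4+\Delta_2+\Delta_5-d}{2},\\
M(s,\lambda)=\Gamma(-s)\Gamma(\gamma-s)\,\Gamma(-\lambda)\Gamma(\delta-\lambda)\,
\Gamma(\alpha+s+\lambda)\Gamma(\beta+s+\lambda),\\
\alpha=\frac{\bD_1+\Delta_3-\Delta_2}{2},\qquad
\beta=\frac{\bD_1+\Delta_6-\Delta_5}{2},\\
\gamma=\frac{\Delta_2-\Delta_3+\Delta_5-\Delta_6}{2},\qquad
\delta=\frac{\Delta_1-\bD_1}{2},\\
\cK=\frac{\pi^{3d/2}\,
\Gamma(\frac{\Delta_1+\Delta_2+\Delta_3-d}{2})
\Gamma(\frac{\Delta_2+\Delta_3-\Delta_1}{2})
\Gamma(\frac{\Delta_1+\Delta_5+\Delta_6-d}{2})
\Gamma(\frac{\Delta_5+\Delta_6-\Delta_1}{2})}
{4\,\Gamma(\Delta_1)\Gamma(\bD_1)\Gamma(\Delta_2)\Gamma(\Delta_3)
\Gamma(\Delta_5)\Gamma(\Delta_6)} .
\end{gather*}
A prime on $\cK,M,\alpha,\beta,\gamma,\delta$ denotes the replacement
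\begin{equation}\label{prime}
(\Delta_1,\Delta_2,\Delta_3,\Delta_5,\Delta_6)\longrightarrow
(\Delta_4,\bD_2,\bD_6,\bD_5,\bD_3).
\end{equation}
We also prove that fixing one point of $H_{d+1}$, in place of three points
of its boundary, gives an absolutely convergent integral whose value is
\begin{equation}\label{bulk-result}
(6\Delta)_{\rm bulk}=\frac{2\pi^d}{\Gamma(d)}\,(6\Delta).
\end{equation}

Formula \eqref{result} differs from the one displayed in \cite{KL} by two
misprints in the prefactor. There the denominator of $\cK$ has
$\Gamma^2(\Delta_1)$ for $\Gamma(\Delta_1)\Gamma(\bD_1)$, and the labels
$\bD_3,\bD_6$ of $\cK'$ are interchanged. The form above is the one that
the intermediate formulas in sections 3, 4 and 6 of \cite{KL} give.

The derivation in \cite{KL} consists of three Feynman-parameter
calculations, each with three changes of variables and its own convergence
conditions, and of a decomposition of the Haar measure that ends in a
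$3d\times3d$ determinant. Sleight and Taronna \cite[Appendix A]{ST} later
put the construction in the language of Mellin amplitudes. The shortest
route that we know from the literature is in that language: one quotes the
bulk 3-point integral \cite{FMMR}, Symanzik's 4-point formula \cite{Sym},
the star-triangle relation \cite{DPP} and the Faddeev-Popov factor, and
then has the interchanges of integrals to justify. The proof below quotes
none of these results. It starts from Euler's integral, its Mellin inverse
and the Gaussian integral, and it is short for three reasons.
\begin{itemize}
\item[(i)] All three evaluations follow from one substitution,
$c_{ij}=t_it_j/\sum_k t_k$, in the Feynman parameters. Ratios of the $c$'s
are ratios of the $t$'s, so there is no Jacobian to compute.
\item[(ii)] The modulus of the tetrahedral integrand is the same integrand
at $\rho_j=0$. The computation therefore proves its own convergence, and no
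singular region has to be examined.
\item[(iii)] Any two points of $H_{d+1}$ are exchanged by a reflection.
This fact replaces the parametrization of the group and its Haar measure.
\end{itemize}

Several ingredients are borrowed. The order of the integrations is that of
\cite{KL}. The star formula \eqref{star} is known as a statement, on the
boundary from \cite{Sym} and in the bulk from \cite{Pen}. For three legs the
substitution in (i) is the $Y$--$\Delta$ transformation of electrical
networks, a familiar way to obtain star-triangle relations (compare
\cite{Kas} and \cite[Appendix A.1]{Kade}); we observe that it also handles
four legs and the bulk. The argument in (iii) is a form of the mass
transport principle \cite{BS}. For $d=2$ the convergence of
$(6\Delta)_{\rm bulk}$ is due to Baez and Barrett \cite{BB}. For $\SO_3$
over a local field, Venkatesh and Wang \cite{VW} express the $6j$-symbol
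both through spherical functions and through six boundary points.

Section \ref{sec:rw} contains the definitions. The star integral is
evaluated in section \ref{sec:star} and applied in section \ref{sec:comp},
which completes the proof of \eqref{result}. The appendix proves
\eqref{bulk-result}.

\section{Propagators and Racah-Wigner coefficients}
\label{sec:rw}

We write points of $H_{d+1}$ as $\xi=(z,y)$ with $z>0$ and $y\in\RR^d$. The
invariant measure is $d\xi=z^{-d-1}dz\,d^dy$. For boundary points
$x_i\in\RR^d$ we put $x_{ij}=|x_i-x_j|$. The bulk-to-boundary and
bulk-to-bulk propagators are
\begin{equation}\label{prop}
K_\Delta(\xi,x)=\frac{z^\Delta}{(z^2+|y-x|^2)^\Delta},\qquad
K_\Delta(\xi,\eta)=\int d^dx\,K_\Delta(\xi,x)K_{\bD}(\eta,x).
\end{equation}
Place bulk points $\xi_1,\dots,\xi_4$ at the vertices of a tetrahedron and
boundary points $x_1,\dots,x_6$ on its edges, and set
\begin{equation}\label{Phi}
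\begin{split}
\Phi={}&K_{\Delta_1}(\xi_1,x_1)K_{\Delta_2}(\xi_1,x_2)K_{\Delta_3}(\xi_1,x_3)\\
&\times K_{\bD_1}(\xi_2,x_1)K_{\Delta_5}(\xi_2,x_5)K_{\Delta_6}(\xi_2,x_6)\\
&\times K_{\Delta_4}(\xi_3,x_4)K_{\bD_2}(\xi_3,x_2)K_{\bD_6}(\xi_3,x_6)\\
&\times K_{\bD_4}(\xi_4,x_4)K_{\bD_5}(\xi_4,x_5)K_{\bD_3}(\xi_4,x_3).
\end{split}
\end{equation}
Integration of $\Phi$ over the $x_j$ gives one bulk-to-bulk propagator for
each edge. Following \cite{FK,KL}, one defines the symbol by integrating
over the vertices as well and removing the infinite volume of the symmetry
group. This can be done by holding $\xi_1$ fixed:
\begin{multline}\label{def-bulk}
(6\Delta)_{\rm bulk}=\int d\xi_2\,d\xi_3\,d\xi_4\,
K_{\Delta_1}(\xi_1,\xi_2)K_{\Delta_2}(\xi_1,\xi_3)K_{\Delta_3}(\xi_1,\xi_4)\\
\times K_{\Delta_4}(\xi_3,\xi_4)K_{\Delta_5}(\xi_2,\xi_4)K_{\Delta_6}(\xi_2,\xi_3).
\end{multline}
The choice made in \cite{KL} is to hold three distinct boundary points
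$x_3,x_5,x_6$ fixed and to insert a Faddeev-Popov factor:
\begin{equation}\label{def}
(6\Delta)=(x_{35}x_{36}x_{56})^d\int d^dx_2\int d^dx_1\,d^dx_4
\int d\xi_1\cdots d\xi_4\;\Phi .
\end{equation}

\section{The star integral}
\label{sec:star}

Besides the Gaussian integral we use Euler's integral and its Mellin inverse,
\begin{equation}\label{euler}
\frac{\Gamma(m)}{w^{m}}=\int_0^\infty\frac{dt}{t}\,t^me^{-tw},\qquad
e^{-w}=\int\frac{dm}{2\pi i}\,\frac{\Gamma(m)}{w^{m}}
\qquad(w>0,\ \re m>0).
\end{equation}
The second integral is along any vertical line in the right half-plane. On
such a line $\Gamma$ is bounded and integrable, because
$|\Gamma(m)|\le\Gamma(2+\re m)/|m(m+1)|$.

Let $n=3$ or $4$, let $p_1,\dots,p_n\in\RR^d$ be distinct, and put
$p_{ij}=|p_i-p_j|$. Take complex numbers $m_{ij}=m_{ji}$, $i\ne j$, with
$\re m_{ij}>0$, and put
\begin{equation}\label{rows}
a_i=\sum_{j\ne i}m_{ij},\qquad N=\sum_i a_i .
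\end{equation}
We treat two cases together.
\begin{itemize}
\item \emph{Boundary:} $N=d$, $d\nu(z)$ is the unit mass at $z=0$, and
$\kappa=1$.
\item \emph{Bulk:} $\re N>d$, $d\nu(z)=z^{N-d-1}dz$ on $z>0$, and
$\kappa=\frac12\Gamma(\frac{N-d}{2})$.
\end{itemize}
In both cases $\int d\nu(z)\,e^{-Sz^2}=\kappa\,S^{(d-N)/2}$ for $S>0$.
\emph{We claim that}
\begin{equation}\label{star}
\int d\nu(z)\,d^dy\,\prod_{i=1}^n\frac{\Gamma(a_i)}{(z^2+|y-p_i|^2)^{a_i}}
=\pi^{d/2}\kappa\int[d\tilde m]\,\prod_{i<j}
\frac{\Gamma(\tilde m_{ij})}{p_{ij}^{2\tilde m_{ij}}},
\end{equation}
\emph{and that both sides converge absolutely.} For $n=3$ there is no
integral on the right, and $\tilde m=m$. For $n=4$ the array $\tilde m$ is
obtained by adding $i\sigma$ to $m_{24}$ and $m_{13}$, adding $i\tau$ to
$m_{34}$ and $m_{12}$, and subtracting $i(\sigma+\tau)$ from $m_{14}$ and
$m_{23}$. The measure is $[d\tilde m]=d\sigma\,d\tau/(2\pi)^2$ on $\RR^2$.
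Note that $\tilde m$ has the same real parts and the same row sums $a_i$
as~$m$.

To prove \eqref{star}, apply Euler's integral to each factor on the left,
with parameters $t_1,\dots,t_n$, and put
\begin{equation}
S=\sum_i t_i,\qquad c_{ij}=\frac{t_it_j}{S}.
\end{equation}
With $y_0=S^{-1}\sum_it_ip_i$ we have
$\sum_it_i|y-p_i|^2=S|y-y_0|^2+\sum_{i<j}c_{ij}p_{ij}^2$. The integrals over
$y$ and $z$ therefore contribute $\pi^{d/2}\kappa\,S^{-N/2}$. By
\eqref{rows},
\begin{equation}\label{monomial}
S^{-N/2}\prod_it_i^{a_i}=\prod_{i<j}c_{ij}^{m_{ij}}
=\prod_{i<j}c_{ij}^{\tilde m_{ij}} .
\end{equation}
Hence the left side of \eqref{star} equals
\begin{equation}\label{mesh}
\pi^{d/2}\kappa\int\prod_i\frac{dt_i}{t_i}\,
\prod_{i<j}c_{ij}^{m_{ij}}e^{-c_{ij}p_{ij}^2}.
\end{equation}

Let $E$ consist of the pairs $12,13,23$ and, if $n=4$, the pair $14$. We
take the $c_{ij}$ with $ij\in E$ as new variables. They satisfy
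\begin{equation}\label{ratios}
\Bigl(c_{12},\ \frac{c_{23}}{c_{12}},\ \frac{c_{13}}{c_{12}},\
\frac{c_{14}}{c_{12}}\Bigr)
=\Bigl(t_2\,\frac{t_1}{S},\ \frac{t_3}{t_1},\ \frac{t_3}{t_2},\
\frac{t_4}{t_2}\Bigr),
\end{equation}
with the last entry omitted for $n=3$, and $t_1/S$ is a function of the
ratios in the other entries. So each side of \eqref{ratios} arises from its
own variables by steps that invert one variable or multiply it by a positive
function of the others. Every such step is a bijection of $(0,\infty)^n$
that preserves the logarithmic measure. Thus the new variables range over
$(0,\infty)^n$, and $\prod_i dt_i/t_i=\prod_{E}dc_{ij}/c_{ij}$.

For $n=3$, \eqref{mesh} is now a product of three Euler integrals, which is
\eqref{star}. For $n=4$, write the exponentials for the two pairs $24$ and
$34$ by the second formula in \eqref{euler}, with integration variables
$\tilde m_{24}$ and $\tilde m_{34}$. By \eqref{monomial} the powers of
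$c_{24}$ and $c_{34}$ cancel, and the integral in \eqref{mesh} becomes
\begin{equation}\label{last}
\int[d\tilde m]\,
\frac{\Gamma(\tilde m_{24})\Gamma(\tilde m_{34})}
{p_{24}^{2\tilde m_{24}}\,p_{34}^{2\tilde m_{34}}}
\prod_{ij\in E}\int_0^\infty\frac{dc_{ij}}{c_{ij}}\,
c_{ij}^{\tilde m_{ij}}e^{-c_{ij}p_{ij}^2}.
\end{equation}
The four Euler integrals again give \eqref{star}.

The modulus of the integrand in \eqref{last} is a product of integrable
functions of one variable each. This justifies the last interchange and
shows that \eqref{mesh} and the right side of \eqref{star} converge
absolutely. For real $m_{ij}$ the steps leading to \eqref{mesh} involve only
positive integrands, so they hold by Tonelli's theorem and give a finite
result. For complex $m_{ij}$ the integrand in $(t,z,y)$ has as its modulus
the integrand for $\re m_{ij}$, so Fubini's theorem applies. This proves the
claim.

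\section{Computation of the Racah-Wigner coefficients}
\label{sec:comp}

We evaluate \eqref{def} as an iterated integral in the order written,
ignoring the null set on which two boundary points coincide. For a monomial
$\prod_{i<j}x_{ij}^{-2e_{ij}}$, we call the row sum $\sum_{j\ne i}e_{ij}$ its
\emph{weight} at $x_i$. By \eqref{rows}, an application of \eqref{star} does
not change the weights at the points that remain.

\subsection{The bulk points}
Each $\xi_k$ is the centre of a bulk star with $n=3$, $\re m_{ij}=d/4$ and
$\re N=3d/2$. For $\xi_1$, formula \eqref{star} gives the Clebsch-Gordan
kernel
\begin{equation}\label{3j}
\int d\xi\,\prod_{i=1}^3K_{\Delta_i}(\xi,x_i)
=\frac{\pi^{d/2}\,\Gamma(\frac{\Delta_1+\Delta_2+\Delta_3-d}{2})}
{2\,\Gamma(\Delta_1)\Gamma(\Delta_2)\Gamma(\Delta_3)}
\prod_{i<j}\frac{\Gamma(\frac{\Delta_i+\Delta_j-\Delta_k}{2})}
{x_{ij}^{\Delta_i+\Delta_j-\Delta_k}},
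\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. The other three vertices differ only in their
labels.

\subsection{The points $x_1$ and $x_4$}
After the integrations over $\xi_1$ and $\xi_2$, the point $x_1$ appears in
four factors $\Gamma(a_j)\,x_{1j}^{-2a_j}$, $j=2,3,5,6$, where
\[
a_2,\,a_3=\frac{\Delta_1\pm(\Delta_2-\Delta_3)}{2},\qquad
a_5,\,a_6=\frac{\bD_1\pm(\Delta_5-\Delta_6)}{2}.
\]
These exponents add up to $d$, so $x_1$ is the centre of a boundary star. As
$(a_2,a_3,a_5,a_6)=(\beta+\gamma+\delta,\ \alpha+\delta,\ \alpha+\gamma,\ \beta)$,
they are the row sums of the array
\begin{equation}\label{array}
\begin{aligned}
m_{36}&=-s, & m_{56}&=-\lambda, & m_{35}&=\alpha+s+\lambda,\\
m_{25}&=\gamma-s,\quad & m_{23}&=\delta-\lambda,\quad & m_{26}&=\beta+s+\lambda .
\end{aligned}
\end{equation}
For $\re s=\re\lambda=r$ the entries have real parts $-r$ and $d/4+2r$.
These are positive exactly when $-d/8<r<0$. We may thus apply \eqref{star}
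with $(p_1,\dots,p_4)=(x_2,x_3,x_5,x_6)$, and
$\prod\Gamma(m_{ij})=M(s,\lambda)$. The integral of the first two lines of
\eqref{Phi} over $\xi_1,\xi_2,x_1$ is therefore
\begin{equation}\label{half}
\frac{\cK}{x_{23}^{\Delta_2+\Delta_3-\Delta_1}\,x_{56}^{\Delta_5+\Delta_6-\bD_1}}
\int\frac{ds\,d\lambda}{(2\pi i)^2}\,M(s,\lambda)\prod_{i<j}x_{ij}^{-2m_{ij}} .
\end{equation}
Here $\cK$ collects the factor $\pi^{d/2}$ from \eqref{star} and all
constants from the two copies of \eqref{3j} except the four $\Gamma(a_j)$.
Since $\bD_1=d-\Delta_1$, it is the constant given in section
\ref{sec:intr}. The integral of the last two lines of \eqref{Phi} over
$\xi_3,\xi_4,x_4$ is obtained from \eqref{half} by the replacement
\eqref{prime} together with $x_3\leftrightarrow x_6$. We call its
integration variables $s',\lambda'$.

\subsection{The point $x_2$}
The product of the two halves is the integral of $\cK\cK'MM'$ times a
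monomial $\prod x_{ij}^{-2e_{ij}}$ in the points $x_2,x_3,x_5,x_6$. Its
weight at each $x_j$ is $\Delta_j+\bD_j=d$. We need only the exponents at
$x_2$. From \eqref{array}, \eqref{half} and $\gamma'=-\gamma$ we find
\begin{align*}
e_{25}&=(\gamma-s)+(\gamma'-s')=-s-s',\\
e_{23}&=\tfrac12(\Delta_2+\Delta_3-\Delta_1)+(\delta-\lambda)+(\beta'+s'+\lambda')\\
&=d/2-(\lambda-s'-\lambda'-A),\\
e_{26}&=d-e_{25}-e_{23}=d/2-(\lambda'-s-\lambda+A).
\end{align*}
Their real parts $-2r$, $d/2+r$, $d/2+r$ lie strictly between $0$ and $d/2$.
So $x_2$ is the centre of a boundary star with $n=3$, whose array has the
entries $d/2-e_{2j}$. Integration over $x_2$ leaves a monomial of weight $d$
at each of $x_3,x_5,x_6$, and the only such monomial is
$(x_{35}x_{36}x_{56})^{-d}$. Hence
\begin{equation}\label{x2}
(x_{35}x_{36}x_{56})^d\int d^dx_2\,\prod_{i<j}x_{ij}^{-2e_{ij}}
=\pi^{d/2}\prod_{j=3,5,6}\frac{\Gamma(d/2-e_{2j})}{\Gamma(e_{2j})} .
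\end{equation}
The product on the right is the ratio of $\Upsilon_d$'s in \eqref{result},
and it does not depend on $x_3,x_5,x_6$.

The modulus of the monomial does not change along the four contours, and it
is integrable in $x_2$ by section \ref{sec:star}. The function $MM'$ is
integrable over the contours. By Fubini's theorem we may therefore insert
\eqref{x2} under the contour integrals, and the resulting fourfold integral
converges absolutely. This is \eqref{result}.

Finally, when all $\rho_j$ vanish, $\Phi$ is positive, and we have just
shown that its iterated integral is finite. For general $\rho_j$ the modulus
$|\Phi|$ is this same positive function. So \eqref{def} converges absolutely,
and the proof of the main result is complete.

\appendix

\section{Gauge fixing}
\label{app:gauge}

Here we prove \eqref{bulk-result}, which justifies the Faddeev-Popov factor
in \eqref{def}. Write $\mathbf x=(x_3,x_5,x_6)$ and
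$w(\mathbf x)=(x_{35}x_{36}x_{56})^d$. Let $F(\xi,\mathbf x)$ be the integral
of $\Phi$ over all variables except $\xi_1=\xi$ and $\mathbf x$. By
definition,
\begin{equation}\label{marg-F}
\int F\,d\mathbf x=(6\Delta)_{\rm bulk},\qquad w\int F\,d\xi=(6\Delta),
\end{equation}
and we know that the second quantity is independent of $\mathbf x$. We
compare $F$ with $P(\xi,\mathbf x)=K_d(\xi,x_3)K_d(\xi,x_5)K_d(\xi,x_6)$.
Euler's integral and the Gaussian integral give
$\int d^dx\,K_d(\xi,x)=k$, where $k=\pi^{d/2}\Gamma(d/2)/\Gamma(d)$.
Together with the bulk case of \eqref{star} for $n=3$, $m_{ij}=d/2$, this
yields
\begin{equation}\label{marg-P}
\int P\,d\mathbf x=k^3,\qquad w\int P\,d\xi=\frac{\Gamma(d)}{2\pi^d}\,k^3 .
\end{equation}

Suppose first that all $\rho_j$ vanish, so that every integrand is positive,
and put
\begin{equation}
f(\xi,\eta)=\int F(\xi,\mathbf x)\,P(\eta,\mathbf x)\,w(\mathbf x)\,d\mathbf x .
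\end{equation}
Let $g$ be a reflection of $H_{d+1}$ that exchanges $\xi$ and $\eta$. It is
an inversion in a sphere centred on the boundary, or a Euclidean reflection
in a vertical hyperplane. If $\omega$ is its Euclidean scale factor, then
$|gp-gq|^2=\omega(p)\omega(q)|p-q|^2$, and $g$ multiplies the height $z$ by
$\omega$. It follows that $g$ preserves the bulk measure and multiplies
$K_\Delta(\,\cdot\,,x)$ by $\omega(x)^{-\Delta}$. As $\Delta_j+\bD_j=d$, it
multiplies each of $F$ and $P$ by $\prod_{j=3,5,6}\omega(x_j)^{-d}$. It
divides each of $w$ and $d\mathbf x$ by the same factor. Therefore
$f(\xi,\eta)=f(\eta,\xi)$. Integrating this identity over $\eta$, and using
\eqref{marg-F} and \eqref{marg-P}, we get
\begin{equation}
\frac{\Gamma(d)}{2\pi^d}\,k^3\,(6\Delta)_{\rm bulk}=k^3\,(6\Delta),
\end{equation}
which is \eqref{bulk-result}. The right side is finite by section
\ref{sec:comp}. For general $\rho_j$ all these integrals, and
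\eqref{def-bulk} in particular, are dominated by the ones just considered.
They converge absolutely, and the same calculation applies.

\end{document}
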